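# Necessary and sufficient conditions for $w_d=-1$ in interacting quintessence

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quintessence field exchanging energy with cold dark matter is studied at $w_d=-1$, where its equation of motion is singular. For every analytic potential and interaction $Q(\rho_m,\rho_d)$, a necessary and sufficient condition is obtained for a solution to reach $w_d=-1$ and leave it again. For a class of sign-changing interactions the problem is also solved globally. Above a critical slope of the potential, a field climbing out of the matter era is forced to reach $w_d=-1$ at one fixed ratio of dark matter to dark energy. Below that slope the solution terminates. The critical slope equals the known necessary bound for some couplings and exceeds it for others.

## 1 Introduction

The accelerated expansion of the universe [1] is commonly attributed to dark energy with an equation of state parameter $w_d$ near $-1$. The ratio $r=\rho_m/\rho_d$ of dark matter to dark energy is of order one today, which has motivated models with an energy transfer $Q$ between them [2].

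Sadjadi [3] asked when a scalar field with potential $V(\phi)$ can attain $w_d=-1$ in such a model. He obtained the necessary conditions $Q=0$ and $4\dot Q\le V'^2$, and observed that the first can fix $r$ at that moment. He left open whether $w_d=-1$ is actually reached. Necessary conditions for the Chaplygin gas followed in [4].

Phase space studies of these couplings concentrate on fixed points [5]. Chongchitnan [6], and Potter and Chongchitnan [7], found that the interaction can stop the field, and that the perturbation equations then become singular. An instability was conjectured in [6] for all $Q=O(\dot\phi^n)$ with $n<1$. Recent work on apparent phantom crossing [8] concerns an effective equation of state and couplings $Q\propto\dot\phi$, which have no such singularity.

In this paper we first show that the conditions of [3] are sufficient wherever $V'\neq0$, and we find the exact condition where $V'=0$. We then ask which initial data lead to $w_d=-1$. For a class of interactions containing the example of [3], the answer is governed by a sharp threshold for $V'/V$, which we characterize by a min–max formula and bound explicitly. Finally we show that linear perturbations stay finite as these solutions approach $w_d=-1$.

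Two ideas are borrowed. The points with $\dot\phi=Q=0$ are folded singularities, whose division into saddles, nodes and foci is known from constrained differential equations [9]. The min–max formula is modelled on that of Hadeler and Rothe for the speed of a travelling front [10].

Units are such that $G=c=1$.

## 2 Interacting quintessence at $w_d=-1$

Consider an expanding, spatially flat Friedmann–Robertson–Walker universe with scale factor $a$, containing a scalar field and cold dark matter. With $u=\dot\phi$ and $\rho=\rho_m+\rho_d$,

$$\rho_d=\frac{u^2}{2}+V,\qquad 1+w_d=\frac{u^2}{\rho_d},\qquad H^2=\frac{8\pi}{3}\rho,\tag{1}$$

$$\dot\rho_d+3Hu^2=-Q,\qquad \dot\rho_m+3H\rho_m=Q.\tag{2}$$

We assume that $V>0$ and $Q(\phi,u,\rho_m)$ are analytic, and that $\rho_m>0$. By (1), an interaction written as $Q(\rho_m,\rho_d)$ may contain $H$. We do not impose $w_d<-1/3$ at early times. A solution is a set of $C^1$ functions $\phi,\rho_m,\rho_d$ obeying (1) and (2). It satisfies

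$$\frac{d}{dt}\frac{u^2}{2}=-F,\qquad F=Q+V'u+3Hu^2.\tag{3}$$

Fix a state $p=(\phi_0,0,\rho_{m0})$, at which $w_d=-1$. An *arrival* at $p$ is a solution that has $u\ne0$ just before a finite time $t_0$ and tends to $p$ as $t\uparrow t_0$. A *departure* is defined likewise for $t\downarrow t_0$. A solution that is both *touches* $w_d=-1$ at $p$.

We shall use two classical facts about an analytic system

$$s\,\frac{d\mathbf Y}{ds}=\mathbf f(s,\mathbf Y),\qquad \mathbf f(0,\mathbf Y_0)=0,\tag{4}$$

in terms of the eigenvalues of $\partial\mathbf f/\partial\mathbf Y$ at $(0,\mathbf Y_0)$.

- If no eigenvalue is a positive integer, there is a unique analytic solution with $\mathbf Y(0)=\mathbf Y_0$. This is the Briot–Bouquet theorem [11].
- If all eigenvalues are negative, this is the only solution tending to $\mathbf Y_0$ as $s\to0$, and it depends smoothly on parameters. If one is positive and the rest are negative, a one-parameter family tends to $\mathbf Y_0$ on each side of $s=0$. This is the stable manifold theorem in the time $-\ln|s|$.

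**The local condition.** Suppose first that $Q_0=Q(p)\neq0$. With $u$ as independent variable we have $dt/du=-u/F$, and the system is regular. A single integral curve passes through $p$, and along it

$$u^2\sim 2Q_0\,(t_0-t).\tag{5}$$

For $Q_0<0$ there is therefore no arrival. For $Q_0>0$ there are two, one for each sign of $u$. Neither can be continued, since (3) would make $u^2$ negative. We call such arrivals *terminal*.

Now let $Q_0=0$, and define at $p$

$$A=V'+\frac{\partial Q}{\partial u},\qquad B=-3H\rho_m\frac{\partial Q}{\partial\rho_m}.\tag{6}$$

For $Q(\rho_m,\rho_d)$ these are $A=V'$ and $B=\dot Q$. As a clock we use $s=-(3H_0)^{-1}\ln(\rho_m/\rho_{m0})$. The function $J=dt/ds=3H_0\rho_m/(3H\rho_m-Q)$ is analytic and equals $1$ at $p$. With $\psi=\phi-\phi_0$,

$$\frac{d\psi}{ds}=Ju,\qquad u\frac{du}{ds}=-JF=-(Au+Bs+C\psi)+O(s^2+\psi^2+u^2),\tag{7}$$

where $C$ is a constant.

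Take any arrival or departure, and let $M(s)$ be the maximum of $|u|$ between $0$ and $s$. For small $s$, (7) gives $|\psi|\le2|s|M$ and $M^2\le \mathrm{const}\,|s|(|s|+M)$. Hence $u=O(s)$ and $\psi=O(s^2)$. The bounded function $z=u/s$ then obeys

$$\frac{d}{d\tau}\frac{z^2}{2}=z^2+Az+B+O(e^{-\tau}),\qquad \tau=-\ln|s|.\tag{8}$$

At large $\tau$, a nonzero value of $z$ that is not a root of the quadratic can be crossed in one direction only. So $z$ has a limit $\mu$. Since $z^2$ is bounded, this limit is a root:

$$\mu^2+A\mu+B=0,\qquad \mu=\lim_{t\to t_0}\frac{u}{t-t_0}.\tag{9}$$

Thus $4B\le A^2$ is necessary, with no assumption on higher derivatives of $w_d$.

For the converse, put $\psi=s\zeta$ and $u=sz$ in (7):

$$s\frac{d\zeta}{ds}=-\zeta+O(s),\qquad s\frac{dz}{ds}=-\frac{z^2+Az+B+C\zeta}{z}+O(s).\tag{10}$$

At $(\zeta,z)=(0,\mu)$, for a real root $\mu\ne0$, this has the form (4) with eigenvalues $-1$ and $B/\mu^2-1$. Suppose that $4B\le A^2$ and $(A,B)\neq(0,0)$. The root of larger modulus is then nonzero and has $B/\mu^2\le1$. An analytic solution therefore touches $w_d=-1$ at $p$.

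The same eigenvalues count the solutions. If $B<0$, all are negative for both roots, so there are exactly two arrivals. As $p$ moves along the curve $u=Q=0$, they sweep out two surfaces in the three-dimensional state space. Touching then requires fine tuning.

If $0<4B<A^2$, the smaller root gives one positive eigenvalue. There is a one-parameter family of arrivals at $p$, and another of departures. Any arrival may be joined to any departure, because $F(p)=0$. The evolution beyond $t_0$ is therefore not unique. Note also that for $B>0$ the roots have the sign of $-A$, so every arrival has $Au>0$.

When $0<4B<A^2$, no fine tuning is needed. Take $A>0$, reflecting $\phi$ if necessary, and write $\hat Q=Q(\phi,0,\rho_m)$. Near $p$,

$$\dot u=-\hat Q/u-A+o(1),\qquad d\hat Q/dt=B+o(1).$$

On the face $\sqrt B\,u=-\hat Q$ of the wedge $0<\sqrt B\,u<-\hat Q$, the derivative of $\sqrt B\,u+\hat Q$ is $\sqrt B(2\sqrt B-A)+o(1)<0$. Also, $u$ cannot vanish while $\hat Q<0$. A solution starting in the wedge close to $p$ thus stays in it until $\hat Q=0$, which takes a time at most $2|\hat Q|/B$. At that moment $u=Q=0$, at a state that still satisfies $0<4B<A^2$.

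There remains $A=B=0$, which we treat for $Q=Q(\rho_m,\rho_d)$. Now $V'(\phi_0)=0$, so

$$F=g(s)+O(\psi^2+u^2),\qquad g(s)=Q\big(\rho_{m0}e^{-3H_0s},V(\phi_0)\big).$$

Integrating (7) gives $u^2/2=-\int_0^sJg\,ds+O(|s|M^2)$. If $g\equiv0$, then $M=0$ and there is no arrival or departure. Otherwise $g\sim bs^n$ with $b\ne0$. Then $M^2=O(|s|^{n+1})$, and

$$u^2\sim-\frac{2b}{n+1}\,s^{n+1}.\tag{11}$$

We therefore need $bs^{n+1}<0$ on the side considered. When this holds, substitute $s=\pm\sigma^2$, $\psi=\sigma^{n+1}\zeta$ and $u=\sigma^{n+1}z$:

$$\sigma\frac{d\zeta}{d\sigma}=-(n+1)\zeta+O(\sigma^2),\qquad \sigma\frac{dz}{d\sigma}=-(n+1)z+\frac{2|b|}{z}+O(\sigma^2).\tag{12}$$

At $\zeta=0$, $z^2=2|b|/(n+1)$, the eigenvalues are $-(n+1)$ and $-2(n+1)$, so the solution exists. Both sides are allowed exactly when $n$ is odd and $b<0$. We have proved the following.

**Result 1.** *For $Q=Q(\rho_m,\rho_d)$, some solution touches $w_d=-1$ at $p$ if and only if $Q(p)=0$ and*

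$$\begin{cases}4\dot Q\le V'^2, & \text{if } V'(\phi_0)\neq0,\\[2pt] Q(\rho_m,\rho_{d0})\text{ changes from positive to negative as }\rho_m\text{ decreases through }\rho_{m0}, & \text{if } V'(\phi_0)=0.\end{cases}\tag{13}$$

*For general $Q(\phi,u,\rho_m)$ with $(A,B)\ne(0,0)$, the condition is $Q(p)=0$ and $4B\le A^2$. If $0<4B<A^2$, an open set of solutions touches $w_d=-1$ near $p$, each with a continuum of continuations.*

**The approach from the matter era.** We now determine which initial data lead to such a state. Let $\Omega=\rho_d/\rho$ and

$$Q=H\rho_m\,h(\Omega),\qquad h'>0,\qquad h(\Omega_0)=0,\qquad 0<\Omega_0<1,\tag{14}$$

with $h$ analytic on $[0,1)$. Put $\nu=1-\Omega_0$ and $\Delta=\nu h'(\Omega_0)$. Touching can occur only at $r=r_0=\nu/\Omega_0$. There $B=3H^2\rho\,\nu\Omega_0\Delta>0$, so the arriving field must be climbing its potential. We therefore take $u>0$ initially, and $V'\ge0$ from the initial value of $\phi$ onwards. Define

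$$x=\frac{u}{\sqrt{2\rho}},\qquad y=\frac V\rho=\Omega-x^2,\qquad L=\sqrt{\frac{3}{4\pi}}\,\frac{V'}{V},\qquad N=\ln a.\tag{15}$$

An arrival at $\Omega=\Omega_0$ will be called *regular*. By (9) and Result 1 it can be continued. Along it $\Omega_0-\Omega\sim3H\nu\Omega_0(t_0-t)$. In terms of $\kappa=\lim x/(\Omega_0-\Omega)=\lim x/(\Omega_0-y)$, equation (9) becomes

$$L(\phi_0)=\ell(\kappa):=6\nu\kappa+\frac{\Delta}{\Omega_0\kappa}\ \ge\ L_0:=\sqrt{\frac{24\nu\Delta}{\Omega_0}}.\tag{16}$$

The minimum of $\ell$ is at $\kappa_0=\sqrt{\Delta/(6\nu\Omega_0)}$. The inequality $L\geq L_0$ is the necessary bound of [3].

Equations (2) read

$$\frac{dy}{dN}=y\,[Lx+3(1+\Omega-2y)],\qquad \frac{d\Omega}{dN}=(1-\Omega)\,[6y-E(\Omega)],\tag{17}$$

where $E=3\Omega+h$. The increasing function $E$ has a single zero $\Omega_*\in(0,\Omega_0)$. The point $(y,\Omega)=(0,\Omega_*)$ represents the matter era, in which the dark energy is kinetic and scales with the matter.

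Every climbing solution reaches $w_d=-1$ in finite time. Indeed, $dy/dN\ge3y(1-y)$. If $u$ stayed positive for all $N$, then $y\to1$, and eventually $h\ge h_1>0$. The quantity $a^3\rho_m$ would then increase, and by (3)

$$\frac{d}{dN}\frac{a^6u^2}{2}\le-h_1a^6\rho_m$$

would drive $u^2$ negative. On a bounded interval of $N$, the density $\rho$ decreases, $V$ does not decrease, and $d\ln\rho_m/dN\ge h(0)-3$. The state thus stays in a compact set and converges in finite $t$, necessarily with $u\to0$. By (5), the final value of $y=\Omega$ is at least $\Omega_0$. The arrival is regular if it equals $\Omega_0$, and terminal otherwise.

Since $y$ increases, it can serve as time. On $0<y<\Omega<1$,

$$y\frac{d\Omega}{dy}=f_L(y,\Omega):=\frac{(1-\Omega)\,[6y-E(\Omega)]}{L\sqrt{\Omega-y}+3(1+\Omega-2y)}.\tag{18}$$

The sign of $f_L$ does not depend on $L$, and $f_L$ decreases with $L$ where it is positive.

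Call $W(y)$ an *upper barrier for $L_1$* if it is continuous, piecewise $C^1$ and nondecreasing on $(0,\Omega_0)$, with

$$W>y,\qquad W(\Omega_0^-)=\Omega_0,\qquad yW'\ge f_{L_1}(y,W).$$

The last inequality then holds for every $L\ge L_1$. By the comparison theorem for scalar equations, a solution with $L(\phi)\ge L_1$ that starts at or below $W$ stays there. Its arrival is regular.

For constant $L\geq 0$, equation (18) has the form (4) at $(0,\Omega_*)$, with a negative eigenvalue. Exactly one solution $T_L(y)$ therefore issues from the matter era, and

$$T_L'(0)=\frac{6(1-\Omega_*)}{L\sqrt{\Omega_*}+3(1+\Omega_*)+(1-\Omega_*)E'(\Omega_*)}.\tag{19}$$

Hence $6y-E(T_L)$ is positive for small $y$. It stays positive, because its derivative at a zero would be $6$. So $T_L$ increases, and $f_L>0$ on and below it. By (19) and comparison, $T_L(y)$ decreases strictly with $L$.

Other solutions with the same constant $L$ behave as follows when traced backwards.

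(i) *A solution below $T_L$ meets the line $\Omega=y$ at some $y_1>0$.* Otherwise, being monotone, it has a limit at $y=0$. The limit $\Omega_*$ is excluded by uniqueness of $T_L$. A smaller limit gives $d\Omega/dy\geq\mathrm{const}/y$, which is not integrable.

(ii) *A solution above $T_L$ with $f_L>0$ meets the curve $6y=E(\Omega)$ at some $y_1>0$.* Otherwise it is squeezed between that curve and $T_L$, and tends to $\Omega_*$.

It follows from (i) that an upper barrier $W$ for $L_1$ satisfies $T_{L_1}\le W$. If not, a solution lying between them at one value of $y$ would remain above $W$ backwards, and could not meet $\Omega=y$.

The solution $T_L$ is terminal exactly when it extends to $y=\Omega_0$ with $T_L>y$. This is an open condition on $L$. By monotonicity and (16), it holds on an interval $[0,L_*)$ with $L_*\ge L_0$. If $L_*$ is finite, $T_{L_*}$ is an upper barrier for $L_*$.

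To characterize $L_*$, consider $C^1$ curves $x=X(\Omega)>0$ that run from $y=0$ to $y=\Omega=\Omega_0$, with $dy/d\Omega=1-2XX'>0$. Such a curve is an upper barrier for $L_1$ exactly when $L_1\ge\Lambda[X]$ along it, where

$$\Lambda[X]=\frac1X\left[\frac{(1-\Omega)(6y-E)(1-2XX')}{y}-3(1+\Omega-2y)\right].\tag{20}$$

For the straight line

$$X=k(\Omega_0-\Omega),\qquad k=\frac{\sqrt{\Omega_*}}{\Omega_0-\Omega_*},$$

$\Lambda$ is bounded. Indeed, the simple zero of $y$ at $\Omega_*$ is cancelled by $6y-E$, and the simple zero of $X$ at $\Omega_0$ is cancelled by the bracket. Thus $L_*<\infty$, and

$$L_*=\min_X\ \sup_\Omega\ \Lambda[X],\tag{21}$$

the minimum being attained by $T_{L_*}$.

We can now treat arbitrary potentials. Denote initial values by $y_i$ and $\Omega_i$.

If $L(\phi)\geq L_*$ and $\Omega_i\le\Omega_*$, the solution starts below $T_{L_*}$, and its arrival is regular.

Next let $L_*<L_1\le L(\phi)\le L_2$. From a point of $T_{L_*}$, trace the solution with constant slope $L_1$ back to the value $y_1$ given by (ii). Extend it by a constant for $y<y_1$, and by $T_{L_*}$ to the right of the chosen point. This is an upper barrier $W$ for $L_1$, with $E(W(0))=6y_1$. Fix $\bar\Omega<1$. For $y\le y_1/2$ and $W(0)\le\Omega\le\bar\Omega$, we have $f_L\le-\gamma$ for some constant $\gamma>0$. A solution with $\Omega_i\le\bar\Omega$ and $y_i\le e^{-1/\gamma}y_1/2$ therefore falls below $W$ before $y=y_1/2$. Its arrival is regular.

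Finally let $0\le L(\phi)\le L_1<L_*$. Take a solution $\tilde\Omega$ with constant slope $L_1$ and $\Omega_0<\tilde\Omega(\Omega_0)<T_{L_1}(\Omega_0)$. By (i) it starts on $\Omega=y$ at some $y_1>0$. Along it $y\tilde\Omega'=f_{L_1}\le f_L$. Any solution with $y_i<y_1$ lies above $\tilde\Omega$ at $y_1$ and remains so. Its arrival is terminal.

These statements combine into the second result.

**Result 2.** *For the interaction (14), let $L_*\ge L_0$ be given by (21). Every solution that starts with $\dot\phi>0$ on a potential with $V'\ge0$ reaches $w_d=-1$ in finite time. With the bounds on $L$ understood along the solution:*

*(a) If $L\ge L_*$ and $\Omega_i\le\Omega_*$, it arrives at exactly $r=r_0$ and can be continued.*

*(b) If $L_*<L_1\le L\le L_2$ and $\Omega_i\le\bar\Omega<1$, the same holds whenever $V/\rho$ is initially below some $\epsilon(L_1,L_2,\bar\Omega)>0$.*

*(c) If $L\le L_1<L_*$, it arrives at $r<r_0$ and cannot be continued, whenever $V/\rho$ is initially below some $\epsilon(L_1)>0$.*

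This also decides between the two roots of (9). In cases (a) and (b) the solution ends at or below $T_{L_*}$, so $\kappa\le\kappa_*$, where $\ell(\kappa_*)=L_*$. If $L(\phi_0)>L_*$, then (16) forces $\kappa<\kappa_0$. The smaller root is selected, and as $t\uparrow t_0$,

$$1+w_d\sim\frac{\Big(V'-\sqrt{V'^2-4\dot Q}\Big)^2}{4\rho_d}\,(t-t_0)^2.\tag{22}$$

**The linear interaction.** As an application we take the example of [3],

$$Q=H(\lambda_m\rho_m+\lambda_d\rho_d).\tag{23}$$

For a nonzero coupling, touching requires $r=-\lambda_d/\lambda_m>0$, and then $B=3H^2\lambda_d\rho_d$. If $\lambda_d<0<\lambda_m$, touching is possible for every potential, but only with fine tuning. If $\lambda_m<0<\lambda_d$, the interaction belongs to (14), with

$$\Delta=\lambda_d-\lambda_m,\qquad \Omega_0=-\frac{\lambda_m}{\Delta},\qquad 3\Omega_*(1-\Omega_*)=\Delta(\Omega_0-\Omega_*).$$

Writing $\eta=\Omega_0-\Omega$, equation (20) becomes

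$$Xy\,\Lambda=\Delta\eta-3X^2(1+\Omega-2X^2)-2XX'\big[3(\Omega-2X^2)(1-\Omega)+\Delta\eta\big].\tag{24}$$

On the line $X=k\eta$ we have $y=k^2(\Omega-\Omega_*)(\Omega_+-\Omega)$, with $\Omega_+=\Omega_0^2/\Omega_*$. Then (24) gives

$$\Lambda=3k\left[4-2\Omega_0-2\Omega-\frac{\Omega_1-\Omega}{k^2(\Omega_+-\Omega)}\right],\qquad \Omega_1=\nu-\Omega_*+\frac{2\Delta}{3}.\tag{25}$$

The derivative of the bracket is $-2+(\Omega_+-\Omega_1)/[k^2(\Omega_+-\Omega)^2]$. It is negative, because $k^2(\Omega_+-\Omega)^2\ge\Omega_+$ and $\Omega_1>-\Omega_+$. So $\Lambda$ decreases from $3k(3-\Omega_0-2\Omega_*)$ at $\Omega_*$ to $\ell(k)$ at $\Omega_0$. By (21), the first value is an upper bound for $L_*$.

The second value is a lower bound when $k>\kappa_0$. To see this, let $L<\ell(k)$ and write the line as $\Omega=W(y)$, so that $yW'\le f_L(y,W)$. If $W>T_L$ somewhere, then $W>T_L$ at all smaller $y$. Near $(0,\Omega_*)$ we have $\partial f_L/\partial\Omega<0$, so $W-T_L$ would be positive and decreasing there. This contradicts $W(0)=T_L(0)$. Thus $T_L\ge W$. A regular arrival would have $\kappa\ge k$, and (16) would give $L\ge\ell(k)$, a contradiction. Expressing $k>\kappa_0$ through $\Omega_*$, we obtain

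$$\begin{aligned}&L_*\le3k(3-\Omega_0-2\Omega_*)&&\text{always},\\ &L_*\ge\ell(k)>L_0&&\text{if }\ 2\nu\Omega_0>(1-\Omega_*)(\Omega_0-\Omega_*).\end{aligned}\tag{26}$$

The last condition holds for every coupling with $r_0\ge1$, and for any $r_0$ if $\Delta$ is large. In these cases the bound of [3] is too weak for solutions coming from the matter era. As $\Omega_0$ and $\Delta$ tend to zero, both bounds in (26) are asymptotic to $9k$, while $L_0^2\sim72k^2$. Hence $L_*^2/L_0^2\to9/8$.

For smaller $r_0$ a curved barrier does better. Take $X=\kappa_0\eta/\xi$, where $\xi=1+\beta\eta$ and $0\le\beta\Omega_0\le1$, on the part where $y>0$. Using $L_0=12\nu\kappa_0$ and $\Delta=6\nu\Omega_0\kappa_0^2$ in (24), we find for any $\theta$

$$\frac{\xi^3Xy}{3\kappa_0^2\eta}(\theta L_0-\Lambda)=4(\theta-1)\nu\xi^2y+\eta\left\{\Pi(\eta)-\frac{2\Delta}{3}\Big[1+\frac{\eta}{\Omega_0}(1-\xi^{-2})\Big]+\frac{2\kappa_0^2\eta^2(2-\xi)}{\xi^2}\right\},\tag{27}$$

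where

$$\Pi=\nu(2\beta\Omega_0-1)+\big[1+(2-9\nu)\beta-2\nu\Omega_0\beta^2\big]\eta-\beta\big[1+4\nu\beta+2\nu\Omega_0\beta^2\big]\eta^2.$$

The last term in the braces is nonnegative, and $\Pi$ is concave. With $\xi_0=1+\beta\Omega_0$, the end values are $\Pi(0)=\nu(2\xi_0-3)$ and $\Pi(\Omega_0)=\xi_0(1-2\nu\xi_0^2)$. Setting $\theta=1$ shows that

$$L_*=L_0\quad\text{if}\quad \frac{4\Delta}{3}\le\min\big\{\nu(2\xi_0-3),\ \xi_0(1-2\nu\xi_0^2)\big\}\ \text{ for some }\xi_0\in[1,2].\tag{28}$$

The minimum can be made positive whenever $\nu<2/9$. So for $r_0<2/7$ and weak coupling, the bound of [3] is the exact threshold. The alternatives (28) and (26) are the analogues of pulled and pushed fronts.

For the value $r_0=3/7$ adopted in [3], let $\lambda_d\le0.03$, so that $\Delta\le0.1$. Choose $\beta=1/3$ and $\theta=1.04$. Then $\Pi=-0.16+0.72\eta-\frac{217}{450}\eta^2$, $1-\xi^{-2}\le0.343$ and $\kappa_0^2\le5/63$. On $0\le\eta\le0.7$, the right side of (27) is at least

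$$0.0336-0.253\eta+0.655\eta^2-0.488\eta^3\ >\ 0.488\,(\eta-0.28)^2(0.782-\eta)\ \ge0.$$

Therefore

$$L_0\le L_*\le1.04\,L_0\qquad(r_0=3/7,\ \ 0<\lambda_d\le0.03).\tag{29}$$

For the exponential potential $V=v_0e^{\lambda\phi}$ with $\lambda>0$, we have $L^2=3\lambda^2/4\pi$. In the range (29), every climbing solution terminates if $\lambda^2<320\pi\lambda_d/7\approx45.7\pi\lambda_d$. If $\lambda^2\ge50\pi\lambda_d$, every climbing solution with $\Omega_i\le\Omega_*$ reaches $w_d=-1$ at exactly $r=3/7$.

For the quadratic potential $V=m^2\phi^2/2$ with $\phi>0$, we have $L^2=3m^2/(2\pi V)$, and $V$ never exceeds the initial total density $\rho_i$. By Result 2(a), a climbing solution with $\Omega_i\le\Omega_*$ arrives at $r=r_0$ whenever $m^2\ge2\pi L_*^2\rho_i/3$.

**Linear perturbations.** It remains to see whether the divergence reported in [6] occurs at these arrivals. For $Q(\rho_m,\rho_d)$ we use the covariant transfer $\nabla_\alpha T_m^{\alpha\beta}=S\nabla^\beta\phi$, with $S=Q/(U^\alpha\nabla_\alpha\phi)$ and $U^\alpha$ the matter velocity. Inside $Q$, the factor $H$ stands for $\sqrt{8\pi\rho/3}$.

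Take $ds^2=(1+2\Phi)dt^2-a^2(1-2\Phi)d\mathbf x^2$, $U_j=\partial_jv$ and a wavenumber $K\neq0$. Put $\chi=\delta\dot\phi-u\Phi$, so that $\delta\rho_d=u\chi+V'\delta\phi$. The linearized equations are

$$\begin{aligned}
&\dot\Phi+H\Phi=4\pi(\rho_mv+u\,\delta\phi),\qquad -\frac{K^2}{a^2}\Phi=4\pi(\delta\rho_m+\delta\rho_d)+3H(\dot\Phi+H\Phi),\\
&\dot v=\Phi+\frac{S\delta\phi-Qv}{\rho_m},\qquad \delta\dot\rho_m=-3H\delta\rho_m+\rho_m\Big(3\dot\Phi-\frac{K^2}{a^2}v\Big)+\delta Q+Q\Phi,\\
&\dot\chi=\frac{Q}{u^2}\chi-\frac{\delta Q}{u}-3H\chi+3u\dot\Phi-(V'+S)\Phi-\Big(\frac{K^2}{a^2}+V''\Big)\delta\phi.
\end{aligned}\tag{30}$$

The first line eliminates $\Phi$ and $\dot\Phi$. This leaves a linear system for $\chi$ and $\mathbf Z=(\delta\phi,\delta\rho_m,v)$, with trace $Q/u^2+O(1)$.

At a terminal arrival, $Q/u^2\sim1/[2(t_0-t)]$. At an arrival with $Q_0=0$ and $B\ne0$, $Q/u^2\sim-B/[\mu^2(t_0-t)]$. In the terminal case, and for $B<0$, Liouville's formula makes the Wronskian diverge. Some mode is then unbounded.

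For $B>0$, the function $S$ stays finite. Close to $t_0$,

$$\frac{d|\chi|}{dt}\le\frac{-B|\chi|/(2\mu^2)+\mathrm{const}\,|\mathbf Z|}{t_0-t},\qquad |\dot{\mathbf Z}|\le\mathrm{const}\,(|\mathbf Z|+|\chi|).\tag{31}$$

The first inequality bounds $|\chi|$ by its initial value plus a multiple of the running maximum of $|\mathbf Z|$. Gronwall's lemma applied to the second then bounds both. Every linear scalar mode thus stays finite up to $t_0$ on the regular arrivals of Result 2.

## 3 Conclusion

For quintessence interacting with cold dark matter through $Q(\rho_m,\rho_d)$, we obtained a necessary and sufficient condition for touching $w_d=-1$ (see (13)). For the sign-changing interactions (14), we showed that the fate of a field climbing out of the matter era is decided by one critical slope (see (21)). Above it, the density ratio at $w_d=-1$ is fixed by the coupling without tuning of initial data, and linear perturbations remain finite on the way (see (31)). For the linear interaction this slope can equal or exceed the earlier necessary bound (see (26) and (28)). At $r_0=3/7$ and $\lambda_d\le0.03$ it is determined to within four percent (see (29)).

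The mechanism has a cost: when $0<4\dot Q<V'^2$, the field equations do not determine the evolution after $w_d=-1$. We have not treated baryons and radiation, nonlinear perturbations, the approach to $w_d=-1$ in infinite time, or the case $A=B=0$ for interactions more general than $Q(\rho_m,\rho_d)$.
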